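# Double Sparse Regression: Computational Threshold, Condition Number, and Planted Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many observations a polynomial-time algorithm needs in linear regression when the coefficient vector has $s$ non-zero entries in $s_g$ out of $d$ groups of size $b$. The design is Gaussian, with an unknown covariance whose eigenvalues lie between constants $c_{\min}<C_{\max}$. For binary coefficients, noise variance $\tau s$ and polynomial sparsity, we identify the threshold
$$n^*=\frac{2C_{\max}}{c_{\min}}\Big(1+\frac{\tau}{c_{\min}}\Big)\Big\{s_g\log\frac{d}{s_g}+s\log\frac{s_gb}{s}\Big\}.$$
Above $n^*$, a simple estimator has non-trivial correlation with the truth. Under the planted clique conjecture for ordinary graphs, no polynomial-time estimator has such correlation below the same expression with $\frac12s\log s$ subtracted inside the braces. Under the analogous conjecture for planted dense subgraphs, the lower bound is $n^*$ itself. Exhaustive search succeeds at a strictly smaller sample size, which does not depend on $C_{\max}$. The gap between the two is unbounded as the noise decreases, even for covariances arbitrarily close to the identity.

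## 1 Introduction

Let the observations follow the linear model
$$y=X\beta+\xi,\qquad X_i\overset{iid}{\sim}N(0,\Sigma),\qquad \xi\sim N(0,\sigma^2I_n),\tag{1}$$
where $X_1,\dots,X_n$ are the rows of $X$. The $p=db$ covariates form $d$ known groups of size $b$. The vector $\beta$ is *double sparse*: it has at most $s$ non-zero entries, lying in at most $s_g$ groups. Ordinary sparse regression is the case $b=1$, $s_g=s$.

The standard estimator for this model is the sparse group Lasso [2]. Cai, Zhang and Zhou [1] analyzed it for designs with $c_{\min}I\preceq\Sigma\preceq C_{\max}I$ and found that its sample complexity is governed by
$$H=s_g\log(d/s_g)+s\log(s_gb/s).\tag{2}$$
Their upper bound has a slightly larger second logarithm, which was later removed [3, 4]. They also proved that every weighted combination of the $\ell_1$ and group norms needs order $H$ observations for exact recovery. In contrast, they pointed out, intractable $\ell_0$ minimization needs only $2s$ observations when there is no noise. This raises the question of whether the additional observations are required by all efficient methods.

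### 1.1 Statistical-Computational Gaps

The question is familiar even without groups. For isotropic Gaussian designs and binary signals, the information-theoretic threshold is about $2s\log(p/s)/\log(1+s/\sigma^2)$ [6, 7]. The Lasso and other known efficient methods need order $s\log(p/s)$ observations at any fixed signal-to-noise ratio, however large [5, 6]. Gamarnik and Zadik [6] conjectured that the range in between is computationally hard. The evidence consists of overlap gaps [6] and lower bounds for low-degree polynomials [8, 9], both of which concern restricted classes of algorithms.

A second gap concerns the covariance. Guarantees for efficient estimators deteriorate with the condition number $C_{\max}/c_{\min}$, while the prediction guarantees for exhaustive search do not.

### 1.2 Optimality and Related Literature

We show that both gaps follow from the planted clique conjecture. Write $\sigma^2=\tau s$ and put
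$$\omega=\frac{2C_{\max}}{c_{\min}}\Big(1+\frac{\tau}{c_{\min}}\Big),\qquad n^*=\omega H,\qquad n_{\rm stat}=\frac{2H}{\log(1+c_{\min}/\tau)}.\tag{3}$$
For binary signals of polynomial sparsity, the results are as follows.

| Sample size | Non-trivial correlation with $\beta$ | Assumption |
|---|---|---|
| $n\ge(1+\varepsilon)n^*$ | attained in polynomial time | none |
| $n\le\omega\{H-(\frac12+\varepsilon)s\log s\}$ | impossible in polynomial time | planted clique |
| $n\le(1-\varepsilon)n^*$ | impossible in polynomial time | planted dense subgraph |
| $n\ge(1+\varepsilon)n_{\rm stat}$ | attained by exhaustive search | none |

Earlier reductions to sparse regression address different settings. Zhang, Wainwright and Jordan [10] and Lin, Mirrokni and Woodruff [11] use worst-case designs and restrict the sparsity of the output. Gupte, Vafa and Vaikuntanathan [12] reduce from lattice problems. Their average-case hard instances are either ill-conditioned, or essentially isotropic but not identifiable. Brennan and Bresler [15] treat robust and mixed sparse regression under strengthened forms of the planted clique conjecture.

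The closest results are those of Buhai, Ding and Tiegel [13] and Kelner, Koehler, Meka and Rohatgi [14]. They obtain nearly quadratic sample lower bounds for Gaussian designs whose condition number grows, assuming that sparse PCA with a near-critical negative spike is hard. The difficulty of basing that assumption on a reduction is noted in [14]. To our knowledge, no earlier reduction derives a sample-size gap for uncorrupted regression with a well-conditioned Gaussian design from planted clique, even when $b=1$.

Several ingredients of our proof are known. The link between regression and spiked covariance models appears in [20, 13, 14]. Rejection kernels that turn edges into Gaussian variables come from [18, 19, 17]. Splitting a Gaussian variable into copies, and completing a linear image with complementary noise, are used in [17, 15]. Passing to vertices of high degree is a step in the clique-finding algorithm of [21]. The main new step is to use degree selection to create layers along which hidden sums can be passed in one direction. With enough layers, this imitates a strong negative spike.

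### 1.3 Organization of the Paper

Section 2 states the upper and lower bounds for polynomial-time estimators and explains the reduction. Section 3 treats estimators with no time limit, and Section 4 describes what remains open. Section 5 contains the proofs, which use three auxiliary lemmas from Appendix A.

## 2 Recovery in Polynomial Time

### 2.1 Notation and Preliminaries

We write $x_+=\max(x,0)$, $1_S$ for the indicator vector of $S$, and $\|\cdot\|$ for the Euclidean or operator norm. Let $\|x\|_\Sigma^2=x^\top\Sigma x$. A *standard* matrix has i.i.d. $N(0,1)$ entries. In a graph, $\deg(u,U)$ is the number of neighbors of $u$ in $U$.

The constants $0<c_{\min}<C_{\max}$ and $\tau>0$ are fixed, and $\sigma^2=\tau s$. We assume that $s_0=s/s_g$ is an integer with $s_0\le b$. Let $\mathcal B$ be the set of vectors in $\{0,1\}^p$ that have exactly $s$ ones, lying in at most $s_g$ groups. Let $\mathcal S=\{\Sigma:c_{\min}I\preceq\Sigma\preceq C_{\max}I\}$. An estimator knows every parameter except $\beta$ and $\Sigma$. It may be randomized and may return any vector in $\mathbb R^p$.

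Asymptotics are along a sequence $(n,d,b,s,s_g)$ indexed by $m\to\infty$ and computable in time polynomial in $m$, with
$$s=m^{1+o(1)},\qquad n,p\le m^{O(1)}.$$
The sequence is *polynomially sparse* if $H\ge c\,s\log p$ for a constant $c>0$. As is customary for reductions to Gaussian models, real operations and draws of uniform or Gaussian variables have unit cost. See [18] for the passage to finite precision.

**Definition 1 (Weak recovery).** Put $\operatorname{corr}_\Sigma(\hat\beta,\beta)=\hat\beta^\top\Sigma\beta/(\|\hat\beta\|_\Sigma\|\beta\|_\Sigma)$, with value $0$ at $\hat\beta=0$. An estimator achieves *weak recovery* if there is $\delta>0$ such that, for all large $m$,
$$\inf_{\beta\in\mathcal B,\ \Sigma\in\mathcal S}\ \mathbb P\big(\operatorname{corr}_\Sigma(\hat\beta,\beta)\ge\delta\big)\ge\delta .$$

This requirement is mild. The inequality $\|\hat\beta-\beta\|_\Sigma^2\le(1-\delta^2)\|\beta\|_\Sigma^2$ implies correlation at least $\delta$. So an estimator achieves weak recovery if, with constant probability, it improves on the prediction error of the zero vector by a constant factor.

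Let $G(N,K,\vartheta)$ be the following random graph on $N$ vertices. A *planted set* $\mathcal C$ of size $K$ is chosen uniformly. Edges are then independent, with probability $(1+\vartheta)/2$ inside $\mathcal C$ and $1/2$ elsewhere.

**Assumption $\mathsf P(a)$, for $a\in[1/2,1)$.** For every $\gamma>0$, no randomized polynomial-time algorithm outputs $\mathcal C$ with probability tending to one, given $G(N,K,\vartheta)$ with
$$K=\lfloor N^a/(\log N)^\gamma\rfloor,\qquad \vartheta=N^{1/2-a}.\tag{4}$$

For $a=1/2$ the planted set is a clique. Thus $\mathsf P(1/2)$ follows from the *planted clique conjecture* that cliques of size $o(\sqrt N)$ cannot be detected in polynomial time [16]. Known polynomial-time algorithms need $K$ of order $\sqrt N$ [22, 23]. For $a>1/2$, $\mathsf P(a)$ is the corresponding form of the *planted dense subgraph recovery conjecture* [19, 17], for which [24, 25] give low-degree evidence. In both cases we assume hardness when $\vartheta K$ is below $\sqrt N$ by a power of $\log N$. This is stronger than assuming it only for $\vartheta K\le N^{1/2-\varepsilon}$.

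### 2.2 Computational Threshold and Sample Complexity

The upper bound is attained by
$$\hat\beta^{\rm scan}=\arg\max_{\beta'\in\mathcal B}\ \langle X^\top y,\beta'\rangle .$$
To compute it in polynomial time, sort $X^\top y$ within each group. Then run a dynamic program over the groups, keeping track of how many groups and coordinates have been selected.

**Theorem 1 (Polynomial-time upper bound).** Suppose $H/s\to\infty$ and $n\ge(1+\varepsilon)n^*$ for a constant $\varepsilon>0$. Uniformly over $\mathcal B\times\mathcal S$, with probability $1-o(1)$,
$$\operatorname{corr}_\Sigma(\hat\beta^{\rm scan},\beta)\ge\big(1-(1+\varepsilon)^{-1/2}-o(1)\big)\sqrt{c_{\min}/C_{\max}} .$$

The main result is the following converse.

**Theorem 2 (Lower bound for all polynomial-time estimators).** Let $a\in[1/2,1)$ and $\varepsilon>0$, and assume $\mathsf P(a)$. If
$$n\le\omega\big\{H-(1-a+\varepsilon)\,s\log s\big\}\tag{5}$$
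for all large $m$, then no polynomial-time estimator achieves weak recovery. In particular, the planted clique conjecture gives this conclusion with $a=1/2$.

**Corollary 1 (Sharp threshold).** Fix $\varepsilon>0$.

1. Assume $\mathsf P(a)$ for all $a\in[1/2,1)$. Along every polynomially sparse sequence, weak recovery in polynomial time is possible if $n\ge(1+\varepsilon)n^*$ and impossible if $n\le(1-\varepsilon)n^*$.
2. Assume only the planted clique conjecture. Let $b=1$ and $s=p^{\theta+o(1)}$ with $0<\theta<2/3$. Weak recovery in polynomial time is possible if $n\ge\omega(1-\theta+\varepsilon)s\log p$ and impossible if $n\le\omega(1-\frac32\theta-\varepsilon)s\log p$.

Part 1 follows by taking $a$ close to $1$ in (5), since $s\log s\le s\log p=O(H)$. Part 2 follows from $H=s\log(p/s)$. Letting $\theta\to0$ in Part 2 shows that the planted clique conjecture alone makes the constant $\omega$ in Theorem 1 optimal.

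**Remark 1 (Optimality of the sparse group Lasso).** The hard instances are $(s,s_g)$-sparse and Gaussian, and they satisfy Assumption 1 of [1]. Their covariance vanishes between the support and its complement, so they also satisfy the irrepresentable-type condition of [1]. For polynomially sparse sequences, the sample size required in [1, Theorem 4] is $O(H)$. Under the assumption of Corollary 1(1), no polynomial-time method can use fewer than $(2-\varepsilon)H$ observations, however small the constant $\tau$ is.

**Remark 2 (Condition number).** The ratio $C_{\max}/c_{\min}$ may be any constant larger than one. As $c_{\min}$ and $C_{\max}$ approach one, $n^*$ tends to $2(s+\sigma^2)\log(p/s)$ for $b=1$, the conjectured algorithmic threshold of the isotropic model. For larger ratios, the cost is exactly linear in the condition number.

### 2.3 Proof Sketches

Put $v=\|\beta\|_\Sigma^2+\sigma^2$. Gaussian conditioning in (1) gives $y\sim N(0,vI_n)$ and
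$$X=yh^\top+X^\circ,\qquad h=\Sigma\beta/v,\qquad \Gamma^{-1}=\Sigma^{-1}+\beta\beta^\top/\sigma^2,\tag{6}$$
where the rows of $X^\circ$ are i.i.d. $N(0,\Gamma)$ and independent of $y$. Rotate the sample space so that $y$ points along the first axis. The first row of the rotated design then has a mean shift on the support. Below $n^*$, many null groups show an equally large shift by chance, which leaves room to hide the vertices of a graph.

The difficulty lies in the other $n-1$ rows. Their variance along the unknown direction $\beta$ must be reduced by a large constant factor. The planted clique, however, is far weaker than the noise in the adjacency matrix.

We first make the graph asymmetric. Vertices of unusually high degree are few, but a larger fraction of them is planted. The next lemma uses $L$ degree thresholds of very different orders.

**Lemma 1 (Layers).** Fix $L\ge2$, and let $K,\vartheta$ be as in (4) with $\gamma=3^{-L}/4$. Put
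$$M=\Big\lfloor\frac{N}{(L+2)\lceil\log\log N\rceil}\Big\rfloor,\qquad \bar K=\frac{KM}N,\qquad \mu=\frac{\vartheta}{\log N},\qquad t_j=(\log N)^{3^{-j}}.$$
Condition on $\mathcal C$. Let $U_0,\dots,U_L$ be fixed disjoint sets of $M$ vertices, each containing between $\bar K/2$ and $2\bar K$ planted vertices. For $1\le j\le L$, define
$$V_j=\big\{u\in U_j:\deg(u,U_0)\ge(M+t_j\sqrt M)/2\big\},\qquad C_j=\mathcal C\cap V_j,$$
and write $N_j=|V_j|$ and $K_j=|C_j|$. With probability $1-o(1)$,
$$K_j=N^{a+o(1)}\ \text{ for all }j,\qquad \mu^2K_iK_j/N_i\to\infty\ \text{ for all }i<j.\tag{7}$$

The second property allows the planted vertices of a later layer to receive a sum taken over the planted vertices of an earlier layer. Neither planted set needs to be known.

**Lemma 2 (Triangular simulation).** Let $C_j\subset V_j$ be unknown subsets of known sizes $K_j$, and let $V=\bigcup_jV_j$. For $i<j$, suppose we are given independent matrices $W^{ij}\in\mathbb R^{V_i\times V_j}$ such that $W^{ij}-\mu1_{C_i}1_{C_j}^\top$ is standard. Suppose that $\mu^2K_iK_j/(N_i+n)\to\infty$ for $i<j$.

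Fix a strictly lower triangular $A\in\mathbb R^{L\times L}$ and put $Q=(I+A)^\top(I+A)$. In polynomial time one can generate $Z\in\mathbb R^{(n-1)\times V}$ whose law is within $o(1)$ in total variation of i.i.d. centered Gaussian rows with precision matrix
$$I+\sum_{i,j=1}^L(Q-I)_{ij}\frac{1_{C_i}1_{C_j}^\top}{\sqrt{K_iK_j}}.\tag{8}$$

Such a matrix $Q$ has determinant one, so it is never a non-zero rank-one perturbation of the identity. It can be arbitrarily close to one, because the discrepancy in the determinant can be spread over $L$ directions.

**Lemma 3 (Approximate spike).** Let $\Lambda>0$ and $Q_0=I+(\Lambda/L)\mathbf 1\mathbf 1^\top\in\mathbb R^{L\times L}$. There is a strictly lower triangular $A$ such that $Q=(I+A)^\top(I+A)$ satisfies
$$(1+\Lambda/L)^{-1}Q_0\preceq Q\preceq Q_0 .$$
In particular, $\|Q-Q_0\|\le\Lambda(1+\Lambda)/L$.

The error $Q-Q_0$ is absorbed into $\Sigma$. We then expand each vertex into many covariate groups and hide these among null groups. An estimator with non-trivial correlation points to a constant fraction of the planted vertices in some layer. Unused edges then reveal the whole planted set.

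## 3 Recovery without a Time Limit

Consider the estimator that maximizes the cosine of the angle between fit and response,
$$\hat\beta^{\rm all}=\arg\max_{\beta'\in\mathcal B}\ \frac{\langle y,X\beta'\rangle}{\|y\|\,\|X\beta'\|}.$$

**Theorem 3 (Statistical upper bound).** Suppose $H/s\to\infty$ and $n\ge(1+\varepsilon)n_{\rm stat}$ for a constant $\varepsilon>0$. There is $\delta>0$, depending only on $\varepsilon$ and $c_{\min}/\tau$, such that $\operatorname{corr}_\Sigma(\hat\beta^{\rm all},\beta)\ge\delta$ with probability $1-o(1)$, uniformly over $\mathcal B\times\mathcal S$.

**Remark 3 (Size of the gap).** With ${\rm SNR}=c_{\min}/\tau$,
$$\frac{n^*}{n_{\rm stat}}=\frac{C_{\max}}{c_{\min}}\Big(1+\frac1{\rm SNR}\Big)\log(1+{\rm SNR}).$$
This ratio always exceeds one, and it is unbounded in both the condition number and the signal-to-noise ratio. Theorems 1 and 3 rest on standard union bounds. They are included to show that Theorem 2 is sharp and that its obstruction is computational.

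## 4 Discussions

Theorem 2 explains the sample complexity of efficient methods for double sparse regression, including its leading constant, through the hardness of finding a planted set in a graph. Three questions remain.

First, the covariance is unknown to the estimator, as it is in [1]. Although $C_{\max}/c_{\min}$ may be arbitrarily close to one, the theorem does not cover the known covariance $\Sigma=I$. In that case (6) has determinant $\det\Gamma^{-1}=1+1/\tau$, while Lemma 2 produces only determinant one.

Second, the number of layers grows as $\tau$ decreases. We therefore treat every fixed signal-to-noise ratio, but not the noiseless model.

Third, the planted clique bound loses $\frac12s\log s$. The reduction uses about $s$ vertices, of which about $\sqrt s$ are planted, so it must hide about $\sqrt s$ false groups for each true group. We remove this loss only by passing to dense subgraphs.

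## 5 Proofs

### 5.1 Proof of Lemma 1

Let $\pi_j$ and $\pi_j'$ be the probabilities that a non-planted and a planted vertex of $U_j$, respectively, belong to $V_j$. These selections are independent across vertices, and $\pi_j'\ge\pi_j$. Since $t_j\to\infty$ and $t_j^2=o(\log N)$, the Berry–Esseen theorem gives $\pi_j\ge e^{-t_j^2}=N^{-o(1)}$.

An edge inside $\mathcal C$ can be generated by forcing it to be present with probability $\vartheta$ and otherwise tossing a fair coin. Put $F=\lceil\vartheta\bar K/4\rceil$. With probability at least $1/2$, a planted vertex has at least $F$ forced edges to $U_0$. In that case its degree stochastically dominates $F+{\rm Bin}(M-F,1/2)$. By (4), for large $N$,
$$2(\log N)^{-2\gamma}\le F/\sqrt M\le1 .$$
For every integer $x$ with $(M+t_j\sqrt M)/2\le x\le M$,
$$\frac{\mathbb P(F+{\rm Bin}(M-F,\frac12)=x)}{\mathbb P({\rm Bin}(M,\frac12)=x)}=2^F\prod_{l=0}^{F-1}\frac{x-l}{M-l}\ge\Big(1+\frac{t_j-2}{\sqrt M}\Big)^F\ge\exp\Big(\frac{Ft_j}{2\sqrt M}\Big).$$
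Since $(\log N)^{2\gamma}=\sqrt{t_L}$, summing over $x$ gives
$$\pi_j'\ge\tfrac12\pi_j\exp\big(t_j/\sqrt{t_L}\big).$$

By Chernoff's inequality, with probability $1-o(1)$ we have $K_j\ge\bar K\pi_j'/4$ and $N_j-K_j\le2M\pi_j$ for all $j$. Together with $K_j\le K$, this proves $K_j=N^{a+o(1)}$.

For $i<j$ we have $t_i\ge t_j^3$ and $t_L\le t_j$. Also $\mu^2\bar K^2/M\ge(\log N)^{-3}$. Hence
$$\frac{\mu^2K_iK_j}{2M\pi_i}\ge\frac{\mu^2\bar K^2}{32M}\cdot\frac{\pi_i'}{\pi_i}\cdot\pi_j\ge\frac{\exp(t_j^{5/2}-t_j^2)}{64(\log N)^3}\to\infty .$$
Moreover $\mu^2K_iK_j/K_i=N^{1-a+o(1)}\to\infty$. As $N_i\le K_i+2M\pi_i$, this proves (7). $\square$

### 5.2 Proof of Lemma 2

Write $Z_j$ for the columns indexed by $V_j$, and put $e_j=1_{C_j}/\sqrt{K_j}$. Let $Z_1$ be standard. Given $Z_1,\dots,Z_{j-1}$, set
$$c_{ji}=\frac{A_{ji}}{\mu\sqrt{K_iK_j}},\qquad \Psi_j=\sum_{i<j}c_{ji}^2Z_iZ_i^\top .$$
Abort if $\|\Psi_j\|>1/2$. Otherwise draw a fresh standard matrix $\Xi_j$ and put
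$$Z_j=-\sum_{i<j}c_{ji}Z_iW^{ij}+(I-\Psi_j)^{1/2}\Xi_j .$$

The matrices $W^{ij}$ with $i<j$ have not been used before step $j$. Conditionally on the earlier steps, the columns of $Z_j$ are therefore independent Gaussian vectors with covariance $\Psi_j+(I-\Psi_j)=I$. The conditional mean of $Z_j$ is
$$-\sum_{i<j}A_{ji}(Z_ie_i)e_j^\top .$$

Consider the ideal process that draws $Z_j$ from this conditional law and never aborts. Its rows $z=(z_1,\dots,z_L)$ are i.i.d., with density proportional to
$$\exp\Big(-\frac12\sum_j\Big\|z_j+e_j\sum_{i<j}A_{ji}\langle e_i,z_i\rangle\Big\|^2\Big)=\exp\Big(-\frac12\|z\|^2-\frac12\zeta^\top(Q-I)\zeta\Big),$$
where $\zeta_j=\langle e_j,z_j\rangle$. This is (8).

The row covariance of the ideal process has bounded norm, so $\mathbb E\|Z_i\|^2=O(N_i+n)$. Thus
$$\mathbb E\|\Psi_j\|=O\Big(\sum_{i<j}\frac{N_i+n}{\mu^2K_iK_j}\Big)=o(1).$$
The two processes can be coupled to agree until an abort, which has probability $o(1)$. $\square$

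### 5.3 Proof of Lemma 3

Let $\zeta\sim N(0,Q_0^{-1})$. Define $A$ by requiring that the $j$th coordinate of $(I+A)\zeta$ equal $\zeta_j-\mathbb E(\zeta_j\mid\zeta_1,\dots,\zeta_{j-1})$. These coordinates are independent. If their variances are $1/D_j$, then
$$Q_0=(I+A)^\top{\rm diag}(D_1,\dots,D_L)(I+A).$$
Conditioning on more variables decreases the variance, so
$$\frac1{1+\Lambda/L}=\frac1{(Q_0)_{jj}}={\rm Var}(\zeta_j\mid\zeta_i,\ i\ne j)\le\frac1{D_j}\le{\rm Var}(\zeta_j)\le1 .$$
Hence $Q\preceq Q_0\preceq(1+\Lambda/L)Q$. The norm bound follows from $\|Q_0\|=1+\Lambda$. $\square$

### 5.4 Proof of Theorem 2

Suppose that a polynomial-time estimator achieves weak recovery with constant $\delta$. We use it to contradict $\mathsf P(a)$. An estimator can ignore observations, so after halving $\varepsilon$ we may assume $n\ge s$. Put $\rho=n/(\omega s)$.

#### Step 1. Reduction to bounded $s_0$

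We claim that, after halving $\varepsilon$ again, we may assume that $s_0$ is bounded and that
$$s_0(\rho-\log b)_+\le\log(d/s_g)-(1-a+\varepsilon)\log s.\tag{9}$$

An estimator for the original problem can be applied to any problem on a subset of the coordinates whose signals belong to $\mathcal B$. To do so, fill the other columns with independent $N(0,C_{\max})$ entries and discard the corresponding coordinates of the output. Discarding them cannot decrease a positive correlation.

Let $\Delta=(1-a+\varepsilon)\log s$. Condition (5) reads
$$\rho\le s_0^{-1}\log(d/s_g)+\log(b/s_0)-\Delta .$$
Choose a constant $s^*$ with $(\log p)/s^*\le(\varepsilon/2)\log s$ for large $m$.

If $s_0>s^*$, keep the first $s_g$ groups and regard each of their coordinates as a group. The new parameters are $d'=s_gb$, $b'=1$ and $s_g'=s$. They satisfy (9) with $\varepsilon/2$.

If $s_0\le s^*$, put $q=\lfloor\min(b/s_0,e^\Delta)\rfloor$ and take $q$ disjoint subgroups of size $b'=\lfloor b/q\rfloor\ge s_0$ from every group. Then $d'=dq$, and $s$ and $s_g$ are unchanged. There are two cases.

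- If $b/s_0\ge e^\Delta$, then $\log q=\Delta+O(1)$, and
$$s_0(\rho-\log b')_+\le\log(d/s_g)+O(1)=\log(d'/s_g)-\Delta+O(1).$$
- If $b/s_0<e^\Delta$, then $\log(b/s_0)-\Delta$ is negative, and
$$s_0\rho\le\log(d/s_g)+\log(b/s_0)-\Delta\le\log(d'/s_g)-\Delta+O(1).$$

In both cases (9) holds with $\varepsilon/2$. This proves the claim. Note that (9) gives $\rho\le\log p$, and hence $n=O(s\log m)$.

#### Step 2. The hard instances

Fix a rational $\varepsilon_1$ with $0<\varepsilon_1\le\min\{\varepsilon/5,(1-a)/2\}$. For a graph on $N$ vertices, we use the regression problem with index $m=\lfloor N^{1/(1+\varepsilon_1)}\rfloor$. Thus $N=s^{1+\varepsilon_1+o(1)}$. Put $f=1/\log m$ and $c_0=c_{\min}/C_{\max}$. For a small constant $\eta>0$, define
$$\alpha=\frac{C_{\max}}{1+\eta},\qquad \lambda=\frac{c_{\min}}\alpha+\eta,\qquad \tau'=\frac\tau\alpha,\qquad \Lambda=\frac1\lambda-1+\frac1{\tau'} .$$
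As $\eta\to0$, we have $\lambda\to c_0<1$ and $\lambda^2/\{2(\lambda+\tau')\}\to1/\omega$. Since $s_0\rho=O(\log s)$, we can fix $\eta\le\delta c_0/2$ so that $\lambda<1$ and
$$s_0\cdot\frac{(1+\eta)(\lambda+\eta)^2\,n}{2(\lambda-\eta+\tau')\,s}\le s_0\rho+\varepsilon_1\log s.\tag{10}$$
Next fix $L$ large in terms of $\eta$ and $\Lambda$. Take $Q$ from Lemma 3, and set $\gamma=3^{-L}/4$ in (4).

Write $s_g=g_1+\dots+g_L$, where the integers $g_j$ differ by at most one. Given integers $K_j=N^{a+o(1)}$, put
$$r_j=\lfloor(1-f)g_j/K_j\rfloor,\qquad k_j=K_jr_js_0 .$$
Since $a(1+\varepsilon_1)<1$, we have $K_j=o(fg_j)$. Therefore
$$(1-2f)g_js_0\le k_j\le(1-f)g_js_0.\tag{11}$$

A *configuration* assigns $g_j$ groups to layer $j$, with all $s_g$ groups distinct, and chooses $s_0$ *active* coordinates in each of them. Let $S_j$ be the set of active coordinates of layer $j$, and let $S=\bigcup_jS_j$. Define
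$$\beta=1_S,\qquad \Gamma^{-1}=I+\sum_{i,j}(Q-I)_{ij}\frac{1_{S_i}1_{S_j}^\top}{\sqrt{k_ik_j}},\qquad \Sigma^{-1}=\Gamma^{-1}-\frac{\beta\beta^\top}{\tau's}.\tag{12}$$
We compare $\Sigma$ with $\Sigma_0=I-(1-\lambda)\beta\beta^\top/s$, whose inverse is $I+(1/\lambda-1)\beta\beta^\top/s$.

All these matrices act as the identity on the orthogonal complement of the orthonormal vectors $1_{S_j}/\sqrt{|S_j|}$. In that basis, (11) shows that $\Gamma^{-1}=Q+o(1)$ and $\beta\beta^\top/s=\mathbf 1\mathbf 1^\top/L+o(1)$. Lemma 3 gives
$$\|\Sigma^{-1}-\Sigma_0^{-1}\|\le\Lambda(1+\Lambda)/L+o(1).$$
Since $\Sigma_0^{-1}\succeq I$, for large $L$ the matrix $\Sigma$ is positive definite and $\|\Sigma-\Sigma_0\|\le3\Lambda(1+\Lambda)/L$. The vector $(\Sigma-\Sigma_0)\beta$ is constant on each $S_j$, and $|S_j|\ge s/(2L)$. Its entries are thus at most $5\Lambda(1+\Lambda)/\sqrt L$ in absolute value. So our choice of $L$ ensures the following for large $m$.

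- **(i)** $\|\Sigma-\Sigma_0\|\le\eta$. Consequently $\alpha\Sigma\in\mathcal S$ and $\Sigma\succeq c_0I$.
- **(ii)** $\Sigma\beta$ vanishes off $S$. On each $S_j$ it equals a constant in $[\lambda-\eta,\lambda+\eta]$.
- **(iii)** The eigenvalues of $\Gamma^{-1}$ lie in $[3/4,2+\Lambda]$, and at most $L$ of them differ from one.

Let $P$ be the joint law of a uniform configuration and data $(X,y)$ from (1), with parameters (12) and noise variance $\tau's$. Given the configuration, $(\sqrt\alpha X,\sqrt\alpha y)$ is an admissible input to the estimator. Let $\hat\beta$ be its output, scaled to unit length if it is non-zero.

With probability at least $\delta$, we have $\hat\beta^\top\Sigma\beta\ge\delta c_0\sqrt s$. By (i), $\hat\beta^\top\Sigma\beta\le\lambda\langle\hat\beta,\beta\rangle+\eta\sqrt s$. Hence
$$P(\mathcal E)\ge\delta,\qquad\text{where }\ \mathcal E=\big\{\langle\hat\beta,\beta\rangle\ge\delta c_0\sqrt s/2\big\}.$$

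#### Step 3. The first row

Let $O=O(y)$ be an orthogonal matrix that maps $y$ to $\|y\|$ times the first basis vector. Put $v=\|\beta\|_\Sigma^2+\tau's$. By (6) and (12), given $y$ and the configuration, the rows of $OX$ are independent with covariance $\Gamma$. The lower $n-1$ rows are centered. The first row has mean $\|y\|\Sigma\beta/v$, which by (ii) is zero off $S$ and equals some $\nu_j>0$ on $S_j$. Neither $v$ nor the $\nu_j$ depend on the configuration.

Let $\widetilde P$ be obtained from $P$ by changing the covariance of the first row to $I$. By (iii),
$$\mathbb E_{\widetilde P}\Big(\frac{dP}{d\widetilde P}\Big)^2=\frac{\det\Gamma^{-1}}{\sqrt{\det(2\Gamma^{-1}-I)}}\le\big\{\sqrt2(2+\Lambda)\big\}^L .$$
The Cauchy–Schwarz inequality gives a constant $\delta_0>0$ such that
$$\widetilde P(\mathcal E)\ge\delta_0.\tag{13}$$

From now on, condition on $y$ with $\|y\|^2\le(1+\eta)nv$. This event has probability $1-o(1)$. By (i), (ii) and (10),
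$$s_0\nu_j^2/2\le s_0\rho+\varepsilon_1\log s.\tag{14}$$

Under $\widetilde P$, a group of layer $j$ has a uniform active set $T\subset\{1,\dots,b\}$ of size $s_0$ and a first row $x\sim N(\nu_j1_T,I_b)$. The pairs $(T,x)$ are independent across groups. The density of $x$ relative to $N(0,I_b)$ is
$$\ell_j(x)=\binom b{s_0}^{-1}\sum_{|T'|=s_0}\ \prod_{i\in T'}e^{\nu_jx_i-\nu_j^2/2}.$$
Call the pair *good* if
$$\ell_j(x)\le\Theta:=s^{2\varepsilon_1}\exp\{s_0(\rho-\log b)_+\}.$$

We claim that a pair is good with probability $1-o(f)$. A uniform $T'$ contains a given set $J$ with probability at most $(s_0/b)^{|J|}$. Averaging over the coordinates outside $T$ gives
$$\mathbb E\big(\ell_j(x)\mid T,x_T\big)\le\prod_{i\in T}\Big(1+\frac{s_0}be^{\nu_jx_i-\nu_j^2/2}\Big).$$
With probability $1-o(f)$, we have $x_i\le\nu_j+(\log m)^{1/4}$ for all $i\in T$. Since $s_0$ is bounded and $\nu_j=O(\sqrt{\log m})$, the product is then at most
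$$\exp\{s_0(\nu_j^2/2-\log b)_++o(\log m)\}\le\Theta s^{-\varepsilon_1+o(1)},$$
by (14). Markov's inequality proves the claim.

#### Step 4. Embedding the layers

Suppose we are given sets $V_j$ with $N_j\le N$, the numbers $K_j=N^{a+o(1)}$, and a matrix $Z$ with exactly the law in Lemma 2. We construct data whose joint law with a hidden configuration is within $o(1)$ of $\widetilde P$. The construction does not use the sets $C_j$.

Draw $y\sim N(0,vI_n)$. We build $OX$ one group at a time. Write the $n\times b$ block of a group as $(x,Y)$, where $x$ is the first row and $Y$ consists of the lower rows. In parts (a) and (b), all inactive columns of $Y$ are drawn independently from $N(0,I_{n-1})$.

**(a) Exposed groups.** For each $j$, draw $g_j$ independent pairs $(T,x)$ as in Step 3, and delete the first $K_jr_j$ good ones. By Step 3, (11) and Markov's inequality, there are enough good pairs with probability $1-o(1)$. The remaining pairs define the *exposed* groups. Let $E_j$ be their active coordinates, and let $E=\bigcup_jE_j$. By (11), $|E_j|\le2fg_js_0$.

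Under $\widetilde P$, the law of the lower active columns depends only on their layer labels, and not on the pairs $(T,x)$. Draw the lower columns indexed by $E$ from their marginal law.

Let $R_j$ index the other $k_j$ active coordinates of layer $j$, and let $R=\bigcup_jR_j$. Under $\widetilde P$, given the exposed groups, the lower rows on $R$ are independent Gaussian vectors with precision matrix
$$(\Gamma^{-1})_{RR}=I+\sum_{i,j}(Q-I)_{ij}\frac{1_{R_i}1_{R_j}^\top}{\sqrt{k_ik_j}}.\tag{15}$$
A row whose exposed part is $z_E$ has conditional mean
$$-\{(\Gamma^{-1})_{RR}\}^{-1}(\Gamma^{-1})_{RE}\,z_E=-\sum_{j,i}(I-Q^{-1})_{ji}\frac{\langle1_{E_i},z_E\rangle}{\sqrt{k_ik_j}}\,1_{R_j}.$$
So all lower columns in $R_j$ have the same conditional mean $w_j\in\mathbb R^{n-1}$, which we can compute. By (iii) and (11), each entry of $w_j$ is centered with variance $O(f/s)$. Hence $\mathbb E\|w_j\|^2=O(nf/s)=O(1)$, and with probability $1-o(1)$,
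$$\|w_j\|^2\le\sqrt{\log m}\quad\text{for all }j.\tag{16}$$

**(b) Candidate groups.** For every $u\in V_j$, create $r_j$ *candidate* groups. Give each a fresh pair $(T,x)$ of layer $j$, conditioned to be good. Let $J_u$ be the set of their $r_js_0$ active coordinates. For $i\in J_u$, set the lower column equal to
$$w_j+\frac{Z_u}{\sqrt{r_js_0}}+\Xi_i-\frac1{r_js_0}\sum_{i'\in J_u}\Xi_{i'},\tag{17}$$
where $Z_u$ is column $u$ of $Z$ and the $\Xi_i$ are fresh $N(0,I_{n-1})$ vectors.

Apart from the mean $w_j$, formula (17) places $Z_u$ along the unit vector $1_{J_u}/\sqrt{r_js_0}$ and independent standard noise in the orthogonal directions. It follows from (8) that the columns in $\bigcup_{u\in C_j}J_u$, taken over all $j$, have means $w_j$ and row precision (15).

There are exactly $K_jr_j$ candidate groups belonging to vertices of $C_j$. Their pairs $(T,x)$ have the same conditional law as the pairs deleted in (a). Therefore these groups and the exposed groups together have the law of the $s_g$ active groups under $\widetilde P$, with
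$$S_j=E_j\cup\bigcup_{u\in C_j}J_u.\tag{18}$$

Call the other $r_j(N_j-K_j)$ candidate groups of layer $j$ *decoys*. By (8) and (17), conditionally on $y$ and the exposed groups, their blocks are independent of each other and of the active groups. Each has the following law $\psi_j$: draw a good pair $(T,x)$, draw a standard $Y$, and add $w_j$ to the columns in $T$.

**(c) Hiding the decoys.** Define
$$F_j(x,Y)=1\{\ell_j(x)\le\Theta\}\binom b{s_0}^{-1}\sum_{|T|=s_0}\ \prod_{i\in T}\Big[e^{\nu_jx_i-\nu_j^2/2+\langle w_j,Y_i\rangle-\|w_j\|^2/2}\ 1\Big\{\langle w_j,Y_i\rangle\le\frac{\varepsilon_1\log s}{s_0}\Big\}\Big].$$
Let $\psi_j'$ be the law whose density, relative to a standard block, is proportional to $F_j$. It is obtained from $\psi_j$ by conditioning on the displayed bound for $\langle w_j,Y_i\rangle$ at every active $i$. By (16), that bound fails with probability at most $\exp\{-c(\log m)^{3/2}\}$ for a constant $c>0$. There are only polynomially many decoys, so we may treat them as draws from $\psi_j'$ at a total variation cost of $o(1)$. We also have
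$$0\le F_j\le\Theta s^{\varepsilon_1},\qquad \mathbb EF_j\ge1/2\ \text{ for a standard block}.$$

Now draw $d-s_g$ independent standard blocks. Give each block at most one mark, choosing mark $j$ with probability $F_j/(L\Theta s^{\varepsilon_1})$. Given the marks, the blocks are independent, and those marked $j$ have law $\psi_j'$. By (9), the expected number of blocks marked $j$ is at least
$$\frac{d}{4L\Theta s^{\varepsilon_1}}\ge\frac{s_g\,s^{1-a+\varepsilon-3\varepsilon_1}}{4L}\ge\frac{s_g\,s^{1-a+2\varepsilon_1}}{4L}.$$
The number of decoys of layer $j$ is at most
$$r_jN_j\le s_gN/K_j=s_g\,s^{(1-a)(1+\varepsilon_1)+o(1)}\le s_g\,s^{1-a+\varepsilon_1}.$$
So with probability $1-o(1)$ we can delete $r_j(N_j-K_j)$ blocks marked $j$, for every $j$. The decoys have the same law as the deleted blocks. Up to order, the decoys and the surviving blocks are thus $d-s_g$ independent standard blocks, independent of the active groups.

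**(d) Output.** Collect the exposed groups, all candidate groups, and the surviving blocks. There are $d$ of them. Put them in uniformly random order and multiply by $O^\top$ to obtain $X$. The joint law of $(X,y)$ and the configuration (18) is within $o(1)$ of $\widetilde P$ in total variation.

Part (c) uses only the number of decoys, not their identities. The construction runs in polynomial time because $s_0$ is bounded.

#### Step 5. Recovering the planted set

Given the graph, fix $\lceil\log\log N\rceil$ disjoint families of vertex sets, each consisting of $L+2$ disjoint sets $U_0,\dots,U_{L+1}$ of size $M$. With probability $1-o(1)$, every one of these sets contains between $\bar K/2$ and $2\bar K$ planted vertices. Condition on such a $\mathcal C$. On each family we run the following trial.

Form $V_1,\dots,V_L$ as in Lemma 1, and suppose for now that $K_1,\dots,K_L$ are known. The edges between different $V_j$ have not yet been inspected. Lemma 4 turns them into the matrices $W^{ij}$, with total error $o(1)$. By (7),
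$$\mu^2K_iK_j=N^{1+o(1)},\qquad\text{while}\qquad n=N^{1/(1+\varepsilon_1)+o(1)}.$$
Together with the second part of (7), this verifies the hypothesis of Lemma 2. Generate $Z$, apply Step 4, and run the estimator. By (13), the event $\mathcal E$ holds with probability at least $\delta_0-o(1)$.

For $u\in V_j$, put $z_u=\langle\hat\beta,1_{J_u}\rangle/\sqrt{r_js_0}$. Then $\sum_uz_u^2\le1$. The exposed coordinates contribute at most $\sqrt{2fs}=o(\sqrt s)$ to $\langle\hat\beta,\beta\rangle$. Since $K_jr_js_0\le s$, on $\mathcal E$ there is a layer $j$ with
$$\sum_{u\in C_j}z_u\ge\delta_1\sqrt{K_j},\qquad \delta_1=\frac{\delta c_0}{3L}.$$
Let $D=\{u\in V_j:z_u\ge\delta_1/(2\sqrt{K_j})\}$. The vertices of $C_j\setminus D$ contribute at most $\delta_1\sqrt{K_j}/2$ to this sum. The bound $\sum_uz_u^2\le1$ and the Cauchy–Schwarz inequality give
$$|D|\le4K_j/\delta_1^2,\qquad |D\cap\mathcal C|\ge\delta_1^2K_j/4 .$$

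The edges between $D$ and $U_{L+1}$ are still unused. For $u\in U_{L+1}$, the mean of $\deg(u,D)$ is $|D|/2$ if $u\notin\mathcal C$, and at least $|D|/2+\vartheta\delta_1^2K_j/8$ if $u\in\mathcal C$. Since $\vartheta^2K_j=N^{1-a+o(1)}$, Hoeffding's inequality and a union bound show that, with probability $1-o(1)$,
$$C':=\big\{u\in U_{L+1}:\deg(u,D)\ge|D|/2+\vartheta\delta_1^2K_j/16\big\}=\mathcal C\cap U_{L+1}.$$

We do not know $(K_1,\dots,K_L)$ or the layer $j$, so we try all of the at most $LN^L$ choices. A choice is abandoned if some step is undefined or exceeds a fixed polynomial time bound. Each trial then lists $\mathcal C\cap U_{L+1}$ among its sets $C'$ with probability at least $\delta_0/2$. The trials use disjoint edges and are independent given $\mathcal C$. Hence at least one succeeds with probability $1-o(1)$.

For every listed $C'$, form the set $\{u:\deg(u,C')\ge(1/2+\vartheta/4)|C'|\}$. Among those of size $K$, return the one that spans the most edges. By Lemma 5, the output is $\mathcal C$ with probability $1-o(1)$. Since $L$ is constant, the whole procedure runs in polynomial time. This contradicts $\mathsf P(a)$ with $\gamma=3^{-L}/4$. $\square$

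### 5.5 Proof of Theorem 1

First,
$$\log|\mathcal B|\le\log\binom d{s_g}+\log\binom{s_gb}s\le H+2s.\tag{19}$$
By (6), $X^\top y/\|y\|=\|y\|h+z$, where $z\sim N(0,\Gamma)$ and $\Gamma\preceq C_{\max}I$. A union bound gives, with probability $1-o(1)$,
$$\max_{\beta'\in\mathcal B}\langle z,\beta'\rangle-\langle z,\beta\rangle\le(1+o(1))\sqrt{2C_{\max}sH}.$$
The function $x\mapsto x/\sqrt{x+\sigma^2}$ is increasing, and $\|\beta\|_\Sigma^2\ge c_{\min}s$. So with probability $1-o(1)$,
$$\|y\|\langle h,\beta\rangle=(1+o(1))\frac{\sqrt n\,\|\beta\|_\Sigma^2}{\sqrt v}\ge(1+o(1))\sqrt{2C_{\max}sn/\omega}.$$
The definition of $\hat\beta=\hat\beta^{\rm scan}$ now yields
$$\frac{\hat\beta^\top\Sigma\beta}{\|\beta\|_\Sigma^2}=\frac{\langle h,\hat\beta\rangle}{\langle h,\beta\rangle}\ge1-(1+o(1))\sqrt{n^*/n}.$$
Multiplying by $\|\beta\|_\Sigma/\|\hat\beta\|_\Sigma\ge\sqrt{c_{\min}/C_{\max}}$ finishes the proof. $\square$

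### 5.6 Proof of Theorem 3

Put $r^2=c_{\min}/(c_{\min}+\tau)$, so that $n_{\rm stat}=2H/\log\{1/(1-r^2)\}$. Fix $0<r_1<r$ and $0<\delta<1/2$. The population correlation between $y_i$ and $X_i^\top\beta$ is at least $r$. So the cosine between $y$ and $X\beta$ is at least $r_1$ with probability $1-o(1)$.

Let $\beta'\in\mathcal B$ satisfy $\operatorname{corr}_\Sigma(\beta',\beta)<\delta$. The population correlation $\varrho$ between $y_i$ and $X_i^\top\beta'$ is then less than $\delta$. Given $y$, the vector $X\beta'$ is a positive multiple of $g+\zeta y/\|y\|$, where $g\sim N(0,I_n)$ and $\zeta=\varrho\|y\|/\sqrt{(1-\varrho^2)v}$. On the event $\|y\|^2\le4nv$, which has probability $1-o(1)$, we have $\zeta\le3\delta\sqrt n$.

By Lemma 6 and (19), the probability that some such $\beta'$ has cosine at least $r_1$ is at most
$$e^{H+2s}\,(1-r_1^2)^{(1-\delta)(n-1)/2}\,e^{9\delta n/2}+o(1).$$
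This tends to zero when $r_1$ is close enough to $r$ and $\delta$ is small enough. $\square$

## Appendix A. Technical Lemmas

The first lemma is a rejection kernel of the kind used in [18, 19, 17].

**Lemma 4 (From edges to Gaussian variables).** Let $0<\vartheta\le1$ and $\mu=\vartheta/\log N$. There is an efficient randomized map from $\{0,1\}$ to $\mathbb R$ that sends ${\rm Bernoulli}(1/2)$ to $N(0,1)$ and ${\rm Bernoulli}((1+\vartheta)/2)$ to $N(\mu,1)$, each up to total variation error $e^{-c(\log N)^2}$ for a constant $c>0$.

**Proof.** Let $\varphi$ be the standard normal density, and let $J=\{x:|x-\mu/2|\le\frac12\log N\}$. Put
$$g(x)=\vartheta^{-1}\big(e^{\mu(x-\mu/2)}-1\big)1_J(x).$$
On $J$ the exponent has absolute value at most $\vartheta/2$, so $|g|\le1$. By symmetry about $\mu/2$, the laws $N(0,1)$ and $N(\mu,1)$ give $J$ the same mass, so $\int g\varphi=0$.

Map the bit $1$ to a draw from $(1+g)\varphi$ and the bit $0$ to a draw from $(1-g)\varphi$. Rejection sampling does this with acceptance probability $1/2$ per round, and we stop after $N$ rounds. A fair bit gives the density $\varphi$. The biased bit gives $(1+\vartheta g)\varphi$, which equals the $N(\mu,1)$ density on $J$. The Gaussian tail bound controls the mass outside $J$. $\square$

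**Lemma 5 (Completing and selecting the planted set).** Let $K,\vartheta$ be as in (4), and condition on $\mathcal C$. Each of the following holds with probability at least $1-\exp(-N^{1-a+o(1)})$.

1. For a fixed $C'\subset\mathcal C$ of size $N^{a+o(1)}$, we have $\mathcal C=\{u:\deg(u,C')\ge(1/2+\vartheta/4)|C'|\}$.
2. The set $\mathcal C$ spans more edges than any other set of $K$ vertices.

**Proof.** In Part 1, the mean degree of each vertex lies on the correct side of the threshold, at distance at least $\vartheta|C'|/4-1$. Since $\vartheta^2|C'|=N^{1-a+o(1)}$, Hoeffding's inequality and a union bound give the claim.

For Part 2, consider a set obtained by exchanging $l\ge1$ vertices of $\mathcal C$. It loses
$$m_l=\binom K2-\binom{K-l}2\ge l(K-1)/2$$
pairs with edge probability $(1+\vartheta)/2$, and gains $m_l$ pairs with edge probability $1/2$. By Hoeffding's inequality, it spans at least as many edges as $\mathcal C$ with probability at most $e^{-\vartheta^2m_l/4}$. There are at most $N^{2l}$ such sets. Summing over $l$ proves the claim. $\square$

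**Lemma 6 (Shifted spherical caps).** Let $g\sim N(0,I_n)$, let $e$ be a unit vector, and let $r,\delta\in(0,1)$. If $\zeta\le3\delta\sqrt n$, then
$$\mathbb P\Big(\frac{\langle g+\zeta e,e\rangle}{\|g+\zeta e\|}\ge r\Big)\le(1-r^2)^{(1-\delta)(n-1)/2}\,e^{9\delta n/2}.$$

**Proof.** The convex set $\{x:\|x\|\le1,\ \langle x,e\rangle\ge r\}$ lies in the ball of radius $\sqrt{1-r^2}$ centered at $re$. Surface area is monotone on convex bodies, so for $\zeta=0$ the probability is at most $p_0=(1-r^2)^{(n-1)/2}$.

The cosine increases with $\zeta$, so we may take $\zeta=3\delta\sqrt n$. The likelihood ratio of the shift is $e^{\zeta\langle g,e\rangle-\zeta^2/2}$, whose $L^{1/\delta}$ norm is at most $e^{\zeta^2/(2\delta)}$. Hölder's inequality bounds the probability by $p_0^{1-\delta}e^{\zeta^2/(2\delta)}$, as claimed. $\square$
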